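\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hnu}{\widehat{\nu}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\bf A necessary and sufficient condition for the superposition principle}

\vskip .1cm
\centerline{\bf for Fokker--Planck--Kolmogorov equations}

\vskip .5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
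\end{center}

{\bf Abstract} We determine exactly which probability solutions to a Fokker--Planck--Kolmogorov equation with locally integrable coefficients are generated by solutions to the martingale problem. The condition is that the integral identity defining the solution remain valid for every bounded smooth test function $u$ for which the positive part of $\partial_tu+Lu$ is integrable. Without any condition, every subprobability solution is generated by a continuous process that may visit infinity and return, and the supremum of the probability of avoiding infinity is given by a formula of max-flow min-cut type. We also show that a Lyapunov function exists precisely when no such process visits infinity, and that this is strictly stronger than the superposition principle.

\vskip .1in

Keywords: Fokker--Planck--Kolmogorov equation, superposition principle, martingale problem, explosion, Lyapunov function

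\vskip .1in

AMS MSC 2020: 60J60; 35Q84

\section{Introduction}

Let $D\subset\R^d$ be an open set, the principal case being $D=\R^d$. This paper is about the Cauchy problem
\begin{equation}\label{fpk}
\partial_t\mu_t=L^*\mu_t,\quad \mu_0=\nu,\qquad
Lu=a^{ij}\partial_{x_i}\partial_{x_j}u+b^i\partial_{x_i}u,
\end{equation}
on $[0,T]\times D$. Repeated indices are summed, the coefficients are Borel functions of $(t,x)$, and the matrices $A=(a^{ij})$ are symmetric and nonnegative definite. Put
$$
\cL=\partial_t+L,\qquad \Gamma(u,v)=\langle A\nabla u,\nabla v\rangle,\qquad \Gamma(u)=\Gamma(u,u).
$$
For a Borel family of measures $\{\mu_t\}_{t\in[0,T]}$ with $\mu_0=\nu$ we write $\mu=\mu_t\,dt$. The integral of $g(t,\cdot)$ against $\mu_t$ is denoted by $\mu_t(g)$, and $\nu(g)=\mu_0(g)$. A family of subprobability measures on $D$ is called a \emph{solution} to \eqref{fpk} if $A$ and $b$ are $\mu$-integrable on $[0,T]\times K$ for every compact $K\subset D$ and
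\begin{equation}\label{id}
\mu_t(u)=\nu(u)+\int_0^t\mu_s(\cL u)\,ds
\end{equation}
for all $t\in[0,T]$ and $u\in C_0^\infty(D)$. Then \eqref{id} also holds for $u\in C_0^\infty([0,T]\times D)$. If $\mu_t(D)=1$ for all $t$, we speak of a \emph{probability solution}; its weak continuity in $t$ is automatic. See \cite{book} for the general theory.

The \emph{superposition principle} is said to hold for a probability solution if there is a Borel probability measure $P$ on $C([0,T],D)$ under which the coordinate process $X$ has the following properties:

(i) the law of $X_t$ is $\mu_t$ for every $t\in[0,T]$;

(ii) for every $f\in C_0^\infty(D)$ the process
$$
M^f_t=f(X_t)-f(X_0)-\int_0^tLf(s,X_s)\,ds
$$
is a martingale in the natural filtration.

On $\R^d$ the principle goes back to Ambrosio \cite{A} for $A=0$ and to Figalli \cite{F} for bounded coefficients. Trevisan \cite[Theorem 2.5]{T} proved that
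\begin{equation}\label{trev}
\text{it holds whenever } D=\R^d \text{ and }\int(\|A\|+|b|)\,d\mu<\infty .
\end{equation}
Bogachev, R\"ockner and Shaposhnikov \cite{BRS} weakened the hypothesis to
\begin{equation}\label{brs}
\int\frac{\|A(t,x)\|+|\langle b(t,x),x\rangle|}{(1+|x|)^2}\,d\mu<\infty .
\end{equation}
They also indicated versions with other radial weights and pointed out that the principle can fail even for $A=I$ and smooth $b$. Condition \eqref{brs} is the one used in recent work such as \cite{BCR}. Krasovitskii and Shaposhnikov \cite{KS} treated domains and changes of variables, and gave further conditions involving a Lyapunov function for the unbounded part of the drift. Nonlocal operators are considered in \cite{RXZ} and potential terms in \cite{BKRRS}.

These results give sufficient conditions. Our main theorem gives a condition that is also necessary. Let $\cU$ be the set of all $u\in C^\infty([0,T]\times D)$ with $0\le u\le1$; nothing is assumed about the growth of the derivatives of $u$.

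\begin{theorem}\label{t1}
For a probability solution $\{\mu_t\}$ to \eqref{fpk} the following are equivalent.

{\rm(a)} The superposition principle holds.

{\rm(b)} Identity \eqref{id} holds for every bounded function $u\in C^\infty([0,T]\times D)$ such that $(\cL u)^+\in L^1(\mu)$.

{\rm(c)} For every $u\in\cU$ one has
$$
\mu_T(u)\le\nu(u)+\int(\cL u)^+\,d\mu .
$$
\end{theorem}

In (b) it is not enough to consider functions with $\cL u\in L^1(\mu)$, see Example~\ref{ex3}.

Theorem \ref{t1} follows from a result on arbitrary solutions. Let $\hD=D\cup\{\infty\}$ be the one-point compactification of $D$ and let
$$
\hmu_t=\mu_t+(1-\mu_t(D))\delta_\infty,\qquad \hnu=\hmu_0,\qquad \hmu=\hmu_t\,dt .
$$
A \emph{representation} of $\{\mu_t\}$ is a Borel probability measure on $C([0,T],\hD)$ under which $X_t$ has law $\hmu_t$ for all $t$ and (ii) holds, where $f$ and $Lf$ vanish at $\infty$. Let $\cM$ be the set of representations and let $\zeta=\inf\{t\colon X_t=\infty\}$, with $\inf\emptyset=+\infty$. The superposition principle says that $P(\zeta>T)=1$ for some $P\in\cM$.

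\begin{theorem}\label{t2}
Let $\{\mu_t\}$ be any solution to \eqref{fpk}.

{\rm(1)} The set $\cM$ is nonempty and weakly compact.

{\rm(2)} For every $t\in(0,T]$
\begin{equation}\label{cut}
\sup_{P\in\cM}P(\zeta>t)=\inf_{u\in\cU}J_t(u),
\end{equation}
where
$$
J_t(u)=\nu(u)+\int_0^t\mu_s\bigl((\cL u)^+\bigr)\,ds+\mu_t(1-u).
$$

{\rm(3)} A representation under which almost surely $X_t=\infty$ for all $t\in[\zeta,T]$ exists if and only if
\begin{equation}\label{sub}
\mu_t(u)\le\nu(u)+\int_0^t\mu_s(\cL u)\,ds
\end{equation}
for all $t\in(0,T]$ and all $u\in\cU$ with $J_t(u)<\infty$.
\end{theorem}

Lyapunov functions are the usual tool for excluding explosion, and the ``if'' part of the next theorem is the classical Khasminskii argument. The converse shows how far this tool can go.

\begin{theorem}\label{t3}
Let $\{\mu_t\}$ be a probability solution. Then $P(\zeta>T)=1$ for every $P\in\cM$ if and only if there is a function $V\in C^{1,2}([0,T]\times D)$ such that
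\begin{equation}\label{lyap}
V\ge0,\qquad \min_{t}V(t,x)\to+\infty\ \text{ as }x\to\infty\text{ in }\hD,\qquad (\cL V)^+\in L^1(\mu).
\end{equation}
\end{theorem}

The superposition principle can hold when no such $V$ exists (Example~\ref{ex2}). Criterion (c) also yields explicit conditions, such as the following one.

\begin{corollary}\label{cor}
Let $\{\mu_t\}$ be a probability solution on $\R^d$. Let $C=(c^{ij}(t,x))$ be a Borel matrix field such that $|\langle C\xi,\xi'\rangle|\le\kappa|\sqrt A\xi|\,|\sqrt A\xi'|$ for some number $\kappa$ and all $\xi,\xi'\in\R^d$. Suppose that $\partial_{x_j}(c^{ij}\mu)=\beta^i\mu$ in the sense of distributions, where $\beta$ is $\mu$-integrable on bounded sets, and that for one of the two signs
\begin{equation}\label{ann}
\liminf_{R\to\infty}\frac1{R^2}\int_0^T\int_{R\le|x|\le2R}
\bigl(\|A\|+\langle b-\beta,x\rangle^{\pm}\bigr)\,d\mu_t\,dt=0 .
\end{equation}
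Then the superposition principle holds.
\end{corollary}

With $C=0$ this contains the theorem of \cite{BRS}. With $C=A$ the drift is replaced by the velocity of the probability current. For instance, consider the motivating example of \cite{BRS}, in which $d=1$, $A=1$, $b=\varrho'/\varrho$ and $\mu_t=\varrho\,dx$. Here $\beta=b$, so \eqref{ann} holds for every $\varrho$, whereas \eqref{brs} requires the integrability of $|\varrho'|/(1+|x|)$. The zero in \eqref{ann} cannot be replaced by any positive number (Example~\ref{ex1}).

The existence assertion in Theorem \ref{t2}(1) has close predecessors. For $A=0$, representations by curves passing through infinity are due to Ambrosio, Colombo and Figalli \cite{ACF} (see also \cite{ARV} for currents), and we use their idea of compactifying the space by a map adapted to the solution. Representations for abstract forward equations on locally compact spaces were obtained by Kurtz and Stockbridge \cite{KSt}. We know of no earlier versions of Theorem~\ref{t1}, of Theorem \ref{t2}(2),(3), or of the ``only if'' part of Theorem~\ref{t3}. The only superposition result used in the proofs is \eqref{trev}.

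\section{Auxiliary results}

In this section $\{\mu_t\}$ is an arbitrary solution. We constantly use the rules
$$
\cL(uv)=u\cL v+v\cL u+2\Gamma(u,v),\qquad
\cL\phi(u)=\phi'(u)\cL u+\phi''(u)\Gamma(u).
$$
Let $\cT$ be the space of functions $u=\alpha(t)+w(t,x)$ with $\alpha\in C^\infty[0,T]$ and $w\in C_0^\infty([0,T]\times D)$. At $x=\infty$ we put $u=\alpha$, $Lu=0$ and $\Gamma(u)=0$. This space is stable under composition with smooth functions, and
\begin{equation}\label{idT}
\hmu_t(u)=\hnu(u)+\int_0^t\hmu_s(\cL u)\,ds,\qquad u\in\cT .
\end{equation}

Two standard consequences of (ii) will be needed (see \cite{SV}). Under any $P\in\cM$ the quadratic variation of $M^f$ is $2\int_0^t\Gamma(f)(s,X_s)\,ds$. Next, let $U\Subset D$ be open, $\tau_U=\inf\{t\colon X_t\notin U\}$ and $u\in C^{1,2}([0,T]\times D)$. Then
\begin{equation}\label{dyn}
u(t\wedge\tau_U,X_{t\wedge\tau_U})-u(0,X_0)-\int_0^{t\wedge\tau_U}\cL u(s,X_s)\,ds
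\end{equation}
is a martingale. The value of $u$ at $\infty$ is immaterial in \eqref{dyn} and is taken to be $0$ there. As $U$ increases to $D$, the events $\{\tau_U>t\}$ increase to $\{\zeta>t\}$.

Throughout, $\{\chi_j\}_{j\ge1}\subset C_0^\infty(D)$ is a fixed locally finite partition of unity with $\chi_j\ge0$.

The first proposition produces representations. It allows an additional variable $z$, which will record killing.

\begin{proposition}\label{p-lift}
Let $\{\lambda_t\}$ be a Borel family of probability measures on $\hD\times[0,1]$ with first marginals $\hmu_t$, and let $h(t,x,z)$ be a bounded Borel function. Suppose that
\begin{equation}\label{lift}
\lambda_t(F)=\lambda_0(F)+\int_0^t\lambda_s(LF-h\partial_zF)\,ds
\end{equation}
for all $t$ and all $F(x,z)=F_1(z)+F_2(x,z)$ with $F_1\in C_0^\infty(\R)$, $F_2\in C_0^\infty(D\times\R)$, where $L$ acts in $x$. Then there is a continuous process $(X,Z)$ in $\hD\times[0,1]$ with one-dimensional distributions $\lambda_t$ such that the law of $X$ belongs to $\cM$ and
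$$
Z_t=Z_0-\int_0^th(s,X_s,Z_s)\,ds .
$$
\end{proposition}

\begin{proof}
Put $x_0=1$. Choose numbers $c_j>0$ so small that for $p=0,\dots,d$
$$
\sum_jc_j\Bigl(\sup|x_p\chi_j|+\|L(x_p\chi_j)\|_{L^1(\mu)}+\|\sqrt A\nabla(x_p\chi_j)\|_{L^2(\mu)}\Bigr)<\infty .
$$
Let $\Phi_p=x_p\sum_jc_j\chi_j$ on $D$ and $\Phi_p(\infty)=0$. The map $\Phi=(\Phi_0,\dots,\Phi_d)$ is continuous on $\hD$. It is injective, because $\Phi_0>0$ and $x_p=\Phi_p/\Phi_0$ on $D$. So it is a homeomorphism of $\hD$ onto a compact subset of $\R^{d+1}$.

Let $\Phi^N$ be the partial sums of the series for $\Phi$, and let $G(y,z)\in C_0^\infty(\R^{d+2})$. The function $G(\Phi^N(x),z)$ is admissible in \eqref{lift}, and
$$
L[G(\Phi^N,z)]=\partial_{y_p}G(\Phi^N,z)\,L\Phi^N_p+\partial_{y_p}\partial_{y_q}G(\Phi^N,z)\,\Gamma(\Phi^N_p,\Phi^N_q).
$$
Now $\Phi^N\to\Phi$ uniformly, while $L\Phi_p^N\to L\Phi_p$ and $\Gamma(\Phi_p^N,\Phi_q^N)\to\Gamma(\Phi_p,\Phi_q)$ in $L^1(\mu)$. Hence \eqref{lift} holds for $F=G(\Phi,z)$. In other words, the images of $\lambda_t$ under $(x,z)\mapsto(\Phi(x),z)$ form a probability solution to an equation on $\R^{d+2}$. At the point $(\Phi(x),z)$ its drift is $(L\Phi,-h)$, and its diffusion matrix is $(\Gamma(\Phi_p,\Phi_q))$ bordered by zeros. Here $L\Phi$ and $\Gamma(\Phi_p,\Phi_q)$ are zero at $x=\infty$, and all coefficients are zero off $\Phi(\hD)\times[0,1]$.

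These coefficients are integrable, so \eqref{trev} gives a continuous process $(Y,Z)$ solving the corresponding martingale problem. It lies in the compact set $\Phi(\hD)\times[0,1]$ at rational times, hence at all times. Put $X=\Phi^{-1}(Y)$.

Given $f\in C_0^\infty(D)$, take $\theta\in C_0^\infty(0,\infty)$ equal to $1$ on $\Phi_0({\rm supp}\,f)$. The function $g(y)=\theta(y_0)f(y_1/y_0,\dots,y_d/y_0)$ belongs to $C_0^\infty(\R^{d+1})$, and $g\circ\Phi=f$. Applying the martingale property to $g$, with a cutoff in $z$, we get (ii). Applying it to functions equal to $z$ and to $z^2$ near $\Phi(\hD)\times[0,1]$, we see that $Z_t+\int_0^th\,ds$ is a continuous martingale with zero quadratic variation.
\end{proof}

\begin{lemma}\label{l-comp}
The set $\cM$ is nonempty and weakly compact.
\end{lemma}

\begin{proof}
It is nonempty by Proposition \ref{p-lift} with $\lambda_t=\hmu_t\otimes\delta_0$ and $h=0$. A countable subset of $C_0^\infty(D)$ separates the points of the compact space $\hD$. So for tightness it suffices to show that the laws of $f(X)$ under $P\in\cM$ are uniformly tight for each $f\in C_0^\infty(D)$. Let $g=|Lf|+\Gamma(f)\in L^1(\mu)$ and write
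$$
f(X_t)-f(X_0)=\xi_t+\xi'_t,\qquad \xi_t=\int_0^tI_{\{g(s,X_s)\le N\}}\,df(X_s).
$$
By the Burkholder inequality $\E|\xi_t-\xi_s|^4\le C_N|t-s|^2$. By Doob's inequality $\E\sup_t|\xi_t'|\le\gamma_N+3\gamma_N^{1/2}$, where $\gamma_N=\int_{g>N}g\,d\mu\to0$. Both bounds are independent of $P$, and tightness follows.

Weak limits clearly keep the marginals. Property (ii) means that
$$
\E\bigl[H\,(M^f_t-M^f_s)\bigr]=0
$$
for $s<t$ and all continuous functions $H$ of $X|_{[0,s]}$ with $|H|\le1$. If $Lf$ is replaced here by a continuous function $l$ with compact support, the left side becomes weakly continuous in $P$, and it changes by at most $\|Lf-l\|_{L^1(\mu)}$ for every $P$ with marginals $\hmu_t$. Therefore (ii) passes to weak limits.
\end{proof}

In the rest of this section $k\ge0$ is a bounded Borel function on $[0,T]\times\hD$. The next lemma is a variant of Kato's inequality.

\begin{lemma}\label{l-trunc}
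For all $u\in\cT$ and $\eps>0$ there is $v\in\cT\cap\cU$ such that $|v-(u^+\wedge1)|\le\eps$ and
$$
\hnu(v)+\int(\cL v-kv)^+\,d\hmu\le\hnu(u)+\int(\cL u-ku)^+\,d\hmu+\hmu_T(u^-)+\eps .
$$
\end{lemma}

\begin{proof}
Write $\cL_k=\cL-k$. Let $0<\delta<1$, and let $\phi$ be the convolution of $s\mapsto s^+$ with a smooth even probability density supported in $[-\delta,\delta]$. Then $\phi$ is convex, $\phi(s)=s^+$ for $|s|\ge\delta$, and
$$
s^+\le\phi(s)\le s^++\delta,\qquad 0\le\phi'\le1,\qquad s\phi'(s)\le\phi(s).
$$
Hence $w=\phi(u)$ satisfies
$$
(\cL_kw)^+\le\phi'(u)(\cL_ku)^++\phi''(u)\Gamma(u).
$$
Identity \eqref{idT} for $w-u$ gives
$$
\int\phi''(u)\Gamma(u)\,d\hmu=\hmu_T(w-u)-\hnu(w-u)+\int(1-\phi'(u))\cL u\,d\hmu .
$$
Here $w-u\le u^-+\delta$ and $(1-\phi'(u))\cL u\le(1-\phi'(u))(\cL_ku)^++\delta k$. Therefore
$$
\hnu(w)+\int(\cL_kw)^+\,d\hmu\le\hnu(u)+\int(\cL_ku)^+\,d\hmu+\hmu_T(u^-)+\delta(1+T\sup k).
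$$
The function $\psi(s)=1-\phi(1-s)$ is concave, $\psi(0)=0$ and $0\le\psi'\le1$, so $s\psi'(s)\le\psi(s)$. For $v=\psi(w)$ we thus have $0\le v\le w\wedge1$, $(\cL_kv)^+\le(\cL_kw)^+$ and $|v-(u^+\wedge1)|\le\delta$. It remains to take $\delta$ small.
\end{proof}

\begin{lemma}\label{l-vers}
Let $\rho(t,x)$ and $r(x)$ be Borel functions with values in $[0,1]$ such that
\begin{equation}\label{kill}
\hmu_T(ru)=\hnu(u)+\int\rho\,(\cL u-ku)\,d\hmu
\end{equation}
for all $u\in\cT$. Then there are measures $0\le\sigma_t\le\hmu_t$ with $\sigma_0=\hnu$ and $\sigma_T=r\hmu_T$ such that $\sigma_t=\rho(t,\cdot)\hmu_t$ for almost all $t$ and
\begin{equation}\label{sig}
\sigma_t(f)=\hnu(f)+\int_0^t\sigma_s(Lf-kf)\,ds
\end{equation}
for all $t$ and all $f\in\R+C_0^\infty(D)$. If \eqref{kill} is assumed only for $u\in C_0^\infty([0,T]\times D)$, the same is true for measures on $D$ and $f\in C_0^\infty(D)$.
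\end{lemma}

\begin{proof}
Let $S_t(f)=\hnu(f)+\int_0^t\hmu_s(\rho(Lf-kf))\,ds$. Taking $u=\alpha(t)f(x)$ in \eqref{kill}, we find that $S_T(f)=\hmu_T(rf)$ and that $S_t(f)=\hmu_t(\rho f)$ for almost all $t$. By continuity in $t$, we have $0\le S_t(f)\le\hmu_t(f)$ for all $t$ whenever $f\ge0$. So the functional $S_t$ is given by a measure $\sigma_t\le\hmu_t$. Using a countable uniformly dense set of functions $f$, we obtain $\sigma_t=\rho(t,\cdot)\hmu_t$ for almost all $t$.
\end{proof}

We use the minimax theorem in the following form \cite{Fan}. If $\mathcal R$ is a compact convex set, $\mathcal Y$ is a convex set, and a real function $\Lambda$ on $\mathcal R\times\mathcal Y$ is affine in each variable and continuous in the first one, then $\max_{\mathcal R}\inf_{\mathcal Y}\Lambda=\inf_{\mathcal Y}\max_{\mathcal R}\Lambda$. Below
$$
\mathcal R=\{(\rho,r)\in L^\infty(\hmu)\times L^\infty(\hmu_T)\colon\ 0\le\rho\le1,\ 0\le r\le1\}
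$$
with the weak-$*$ topology. Put
$$
H_k(u)=\hnu(u)+\int(\cL u-ku)^+\,d\hmu+\hmu_T\bigl((1-u)^+\bigr),\qquad m_k=\inf_{u\in\cT\cap\cU}H_k(u).
$$
Note that $0\le m_k\le H_k(0)=1$.

\begin{proposition}\label{p-dual}
For every $N>1$ there is $P\in\cM$ such that
$$
P\Bigl(\int_0^Tk(s,X_s)\,ds\le N\Bigr)\ge m_k-\frac2N .
$$
\end{proposition}

\begin{proof}
Since $(1-u)^+=u^-+1-(u^+\wedge1)$, Lemma \ref{l-trunc} shows that $H_k\ge m_k$ on all of $\cT$. Further, $H_k(u)$ is the maximum over $\mathcal R$ of
$$
\Lambda(\rho,r;u)=\hnu(u)+\int\rho\,(\cL u-ku)\,d\hmu+\hmu_T(r(1-u)).
$$
By the minimax theorem there is $(\rho,r)\in\mathcal R$ with $\Lambda(\rho,r;u)\ge m_k$ for all $u\in\cT$. As $\cT$ is a linear space, this means that \eqref{kill} holds and $\hmu_T(r)\ge m_k$. Let $\sigma_t$ be the measures from Lemma \ref{l-vers}. Then $\sigma_T(\hD)\ge m_k$, and \eqref{sig} with $f=1$ gives $\int_0^T\sigma_s(k)\,ds\le1$.

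We now turn the killing into a motion from $z=1$ to $z=0$, carried by a small amount of mass spread between these two levels. With $\eps=1/N$, set
\begin{gather*}
\lambda_t=(1-\eps)\bigl[\sigma_t\otimes\delta_1+(\hmu_t-\sigma_t)\otimes\delta_0\bigr]+\eps\,\hmu_t\otimes I_{(0,1)}dz,\\
h=\frac{1-\eps}{\eps}\,k\rho\,I_{(0,1)}(z).
\end{gather*}
By \eqref{idT} and \eqref{sig}, for $F$ as in Proposition \ref{p-lift} we have
\begin{multline*}
\lambda_t(F)-\lambda_0(F)-\int_0^t\lambda_s(LF)\,ds\\
=-(1-\eps)\int_0^t\hmu_s\bigl(k\rho\,[F(\cdot,1)-F(\cdot,0)]\bigr)\,ds=-\int_0^t\lambda_s(h\partial_zF)\,ds .
\end{multline*}
So that proposition gives a process $(X,Z)$ in which $Z\le1$ is nonincreasing. The event $B=\{Z_T=1\}$ has probability $(1-\eps)\sigma_T(\hD)\ge m_k-1/N$. On $B$ we have $Z_s=1$ for all $s$, whence
$$
\E\Bigl[I_B\int_0^Tk(s,X_s)\,ds\Bigr]\le\int_0^T\sigma_s(k)\,ds\le1 .
$$
By Chebyshev's inequality the law of $X$ has the required property.
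\end{proof}

Finally, we record how to project a representation. Let $\{\eta_t\}$ be a solution to some equation on the open set $D\times\R$, concentrated on $D\times S$ with $S$ compact. Under any of its representations the path stays in the closed set $(D\times S)\cup\{\infty\}$. We write it as $(X'_t,Z_t)$, with $X'_t=\infty$ and $Z_t=0$ at the point at infinity. Since $S$ is compact, $X'$ is a continuous path in $\hD$. For the same reason, (ii) applies to functions $f\in C_0^\infty(D)$ of the variable $x$ alone.

\section{Proofs of the main results}

Formula \eqref{cut} is an analogue of the max-flow min-cut theorem \cite{FF}, with $\mu$ as the capacity and $u$ as a cut. Duality has been applied to the superposition principle for $A=0$ by Bernard \cite{B}. Two difficulties arise in our setting. First, Proposition \ref{p-dual} yields cuts that are good only on compact sets, and these have to be patched into one smooth function. We do this in the manner of Meyers and Serrin \cite{MS}. Second, the event $\{\zeta>t\}$ is open, so the compactness of $\cM$ does not imply that the supremum in \eqref{cut} is attained. To get around this, we improve a given representation after its exit from a large set and iterate.

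\begin{proof}[Proof of Theorem \ref{t2}]
Assertion (1) is Lemma \ref{l-comp}. For compact $K\subset D$ let $\Omega_{K,t}$ be the closed set of paths that stay in $K$ on $[0,t]$. In Steps I--III we fix $t\in(0,T]$ and denote the left side of \eqref{cut} by $p$.

\vskip .1in
{\bf I. The inequality $p\le J_t(u)$.}

Let $P\in\cM$ and $u\in\cU$. Since \eqref{dyn} is a martingale,
$$
P(\tau_U>t)\le\E\bigl[u(t,X_t)I_{\{\tau_U>t\}}\bigr]+\mu_t(1-u)\le J_t(u).
$$
It remains to let $U$ increase to $D$.

\vskip .1in
{\bf II. Cuts on compact sets.}

Fix a compact set $K\subset D$. Let $k_N$ be $N^2$ times the indicator of $[0,t]\times(\hD\setminus K)$, and let $\ell$ be the time that a path spends outside $K$ during $[0,t]$. The function $\ell$ is lower semicontinuous, and $\{\ell=0\}=\Omega_{K,t}$. Proposition \ref{p-dual} gives $P_N\in\cM$ with $P_N(\ell\le1/N)\ge m_{k_N}-2/N$. If $P\in\cM$ is a limit point of $\{P_N\}$, then $P(\ell\le\delta)\ge\liminf_Nm_{k_N}$ for every $\delta>0$. Hence
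$$
\liminf_{N\to\infty}m_{k_N}\le P(\Omega_{K,t})\le p .
$$
For $u\in\cT$ identity \eqref{idT} gives
$$
\hmu_t(1-u)\le\hmu_T(1-u)+\int_t^T\hmu_s((\cL u)^+)\,ds .
$$
So for $u\in\cT\cap\cU$ the number $H_{k_N}(u)$ is at least
$$
\nu(u)+\int_0^t\mu_s\bigl(I_K(\cL u)^+\bigr)\,ds+\mu_t(1-u).
$$
Take compact sets $K_n$ whose interiors increase to $D$. We have shown that there are $u_n\in\cU$ with
\begin{equation}\label{un}
\nu(u_n)+\int_0^t\mu_s\bigl(I_{K_n}(\cL u_n)^+\bigr)\,ds+\mu_t(1-u_n)\le p+\frac1n .
\end{equation}

\vskip .1in
{\bf III. Patching the cuts.}

In this step integrals against $\mu$ are taken over $[0,t]\times D$. Let $\chi\in C_0^\infty(D)$, $0\le\chi\le1$, and $u\in\cU$. Then
\begin{align*}
\cL\bigl(\chi^2(1-u)^2\bigr)&\ge2\chi^2\Gamma(u)-2\chi^2(\cL u)^+-|L(\chi^2)|-8\chi\sqrt{\Gamma(\chi)\Gamma(u)}\\
&\ge\chi^2\Gamma(u)-2\chi^2(\cL u)^+-|L(\chi^2)|-16\Gamma(\chi).
\end{align*}
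By \eqref{id} the integral of the left side is at most $1$. Together with \eqref{un}, this shows that the sequence $\sqrt A\nabla u_n$ is bounded in $L^2([0,t]\times K,\mu)$ for every compact $K$. Consider the convex functionals
$$
J^j(u)=\nu(\chi_ju)+\int\chi_j(\cL u)^+\,d\mu+\mu_t(\chi_j(1-u)),\qquad u\in\cU .
$$
Passing to a subsequence, we may assume the following. For each $j$ the numbers $J^j(u_n)$ converge to some $p_j$, and $\sum_jp_j\le p$ by \eqref{un}. On each set $[0,t]\times K$ the functions $u_n$ converge weakly in $L^2((1+\|A\|+|b|)\mu)$ to a function $w$, and the fields $\sqrt A\nabla u_n$ converge weakly in $L^2(\mu)$ to a field $W$. The limits $w$ and $W$ do not depend on $K$.

Let $\eps>0$. By Mazur's lemma, for each $j$ there is a finite convex combination $v_j$ of functions $u_n$ with large indices such that $J^j(v_j)\le p_j+\eps2^{-j}$ and $\int|e_j|\,d\mu\le\eps2^{-j}$, where
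$$
e_j=(v_j-w)L\chi_j+2\bigl\langle\sqrt A\nabla v_j-W,\sqrt A\nabla\chi_j\bigr\rangle .
$$
The function $u=\sum_j\chi_jv_j$ belongs to $\cU$. Since $\sum_jL\chi_j=0$ and $\sum_j\nabla\chi_j=0$, we have
$$
\cL u=\sum_j\chi_j\cL v_j+\sum_je_j .
$$
Hence $J_t(u)\le\sum_jJ^j(v_j)+\eps\le p+2\eps$. This proves (2).

\vskip .1in
{\bf IV. Improving a representation after an exit time.}

Suppose that \eqref{sub} holds. Let $P\in\cM$, $t_0\in(0,T]$ and $\eps>0$, and let $U\Subset D$ be open. We claim that there is $P'\in\cM$ such that
\begin{equation}\label{impr}
P'(\zeta>t_0)>\mu_{t_0}(D)-\eps,\qquad P'(\Omega_{K,t})\ge P(\Omega_{K,t})
\end{equation}
for all compact sets $K\subset U$ and all $t$.

Put $\tau=\tau_U\wedge T$ and $Y_t=(X_{t\vee\tau},(\tau-t)^+)$. Thus $Y$ waits at the point $X_\tau$ while its second coordinate counts down to zero, and then follows $X$. Let $\eta_t$ be the restriction of the $P$-law of $Y_t$ to $D\times\R$. It is concentrated on $D\times[0,T]$ and has mass $\mu_t(D)$. Consider on $D\times\R$ the operators
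$$
L'=I_{\{z\le0\}}L-I_{\{z>0\}}\partial_z,\qquad \cL'=\partial_t+L' .
$$
Their coefficients are locally integrable with respect to $\eta_t\,dt$.

Let $F(t,x,z)$ be smooth and bounded, and let $v(t,x)=F(t,x,0)$. We put all functions equal to zero at $x=\infty$. Along every path
$$
F(t,Y_t)-F(0,Y_0)=\int_0^{t\wedge\tau}\cL'F(s,Y_s)\,ds+v(t,X_t)-v(t\wedge\tau,X_{t\wedge\tau}),
$$
and $\cL'F(s,Y_s)=\cL v(s,X_s)$ for $s\ge\tau$. For $s<\tau$ both $X_s$ and $Y_s$ lie in fixed compact sets, so $\E\int_0^\tau(|\cL'F(s,Y_s)|+|\cL v(s,X_s)|)\,ds<\infty$. Consequently, $\int_0^t\eta_s((\cL'F)^+)\,ds$ is finite exactly when $\int_0^t\mu_s((\cL v)^+)\,ds$ is finite. In that case, taking expectations and using \eqref{dyn} for $v$, we obtain
$$
\eta_t(F)-\eta_0(F)-\int_0^t\eta_s(\cL'F)\,ds=\mu_t(v)-\nu(v)-\int_0^t\mu_s(\cL v)\,ds .
$$
This shows both that $\{\eta_t\}$ is a solution for $L'$ and that it satisfies \eqref{sub}. Hence for this solution the right side of \eqref{cut} at time $t_0$ is at least $\mu_{t_0}(D)$. By assertion (2), it has a representation $Q$ with $Q(\zeta>t_0)>\mu_{t_0}(D)-\eps$.

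Write the path under $Q$ as $(X',Z)$, as at the end of Section 2. For each $t$ the pair $(X'_t,Z_t)$ has the same law as $Y_t$. In the open set $\{z>0\}$ there is no diffusion and the drift is $(0,-1)$, so $(X'_t,Z_t)=(X'_0,Z_0-t)$ for $t\le Z_0$. Moreover,
$$
Q(Z_t>0)=P(\tau>t)=Q(Z_0>t).
$$
Thus for each $t$ the events $\{Z_t=0\}$ and $\{t\ge Z_0\}$ coincide almost surely. By Fubini's theorem it follows that for $f\in C_0^\infty(D)$
$$
M'_t=f(X'_t)-f(X'_0)-\int_0^tI_{\{s\ge Z_0\}}Lf(s,X'_s)\,ds
$$
is a $Q$-martingale. It vanishes for $t\le Z_0$.

Realize $X$ with law $P$ and $(X',Z)$ with law $Q$ on one probability space, in such a way that $(X_\tau,\tau)=(X'_0,Z_0)$ and the two processes are conditionally independent given this variable. Let $\widetilde X_t=X_t$ for $t\le\tau$ and $\widetilde X_t=X'_t$ for $t\ge\tau$. This process is continuous; let $P'$ be its law. For Borel sets $B\subset\hD$
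$$
P'(X_t\in B)=P(X_t\in B,\ t<\tau)+Q(X_t'\in B,\ Z_t=0)=\hmu_t(B).
$$
Further, $M^f_t(\widetilde X)=M^f_{t\wedge\tau}(X)+M'_t$. Let $s<t$ and let $H$ be a bounded Borel function of the path on $[0,s]$. The increment of the first summand over $[s,t]$ vanishes unless $\tau>s$, and in that case $H(\widetilde X)=H(X)$. So this increment is orthogonal to $H(\widetilde X)$. The same is true for the second summand, because by conditional independence $M'$ remains a martingale when $\sigma(X)$ is added to the filtration of $(X',Z)$. Hence $P'\in\cM$.

Finally, $\widetilde X$ and $X'$ reach $\infty$ at the same time, and $\widetilde X=X$ on $[0,t]$ whenever $X\in\Omega_{K,t}$ with $K\subset U$. This gives \eqref{impr}.

\vskip .1in
{\bf V. Proof of assertion (3).}

Suppose that \eqref{sub} holds. Let $\{t_n\}$ be a sequence in which every point of a countable dense set $S\subset(0,T]$ occurs infinitely often. Applying Step IV repeatedly, we find $P_n\in\cM$ and increasing compact sets $K_n$ such that
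$$
P_m(\Omega_{K_n,t_n})>\mu_{t_n}(D)-\frac1n\qquad\text{for all }m\ge n .
$$
Indeed, to construct $P_{n+1}$ take $P=P_n$, $U\supset K_n$, $t_0=t_{n+1}$ and $\eps=1/(n+1)$, and then choose $K_{n+1}$ large enough.

Let $P\in\cM$ be a limit point of $\{P_m\}$. The sets $\Omega_{K_n,t_n}$ are closed, so $P(\Omega_{K_n,t_n})\ge\mu_{t_n}(D)-1/n$. Hence
$$
P(\zeta>t)\ge\mu_t(D)=P(X_t\in D),\qquad t\in S .
$$
Thus almost surely $X_t=\infty$ for all $t\in S$ with $t\ge\zeta$, and by continuity for all $t\in[\zeta,T]$.

Conversely, let $P$ be a representation with this property, and let $u\in\cU$ with $J_t(u)<\infty$. By \eqref{dyn},
$$
\E\bigl[u(t,X_t)I_{\{\tau_U>t\}}\bigr]\le\nu(u)+\E\int_0^{t\wedge\tau_U}\cL u(s,X_s)\,ds .
$$
Let $U$ increase to $D$ and apply the monotone convergence theorem to $(\cL u)^+$ and $(\cL u)^-$ separately. Since $\{\zeta>s\}=\{X_s\in D\}$ almost surely, we obtain \eqref{sub}.
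\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Clearly, (b) implies (c). Condition (c) says that $J_T\ge1$ on $\cU$. By \eqref{cut} it is therefore equivalent to the equality
\begin{equation}\label{sup1}
\sup_{P\in\cM}P(\zeta>T)=1,
\end{equation}
which also follows from (a). It remains to deduce (a) and (b) from \eqref{sup1}.

Choose $P_n\in\cM$ and open sets $U_n\Subset D$ such that $\eps_n=P_n(\tau_n\le T)\to0$, where $\tau_n=\tau_{U_n}$. For every Borel function $g\ge0$ and every $N$
$$
\int_0^t\mu_s(g\wedge N)\,ds-NT\eps_n\le\E_{P_n}\int_0^{t\wedge\tau_n}g(s,X_s)\,ds\le\int_0^t\mu_s(g)\,ds .
$$
So the middle term tends to the right side, whether that is finite or not. Now let $u$ be smooth and bounded, with $\int_0^t\mu_s((\cL u)^+)\,ds<\infty$. By \eqref{dyn},
$$
\E_{P_n}u(t\wedge\tau_n,X_{t\wedge\tau_n})=\nu(u)+\E_{P_n}\int_0^{t\wedge\tau_n}\cL u(s,X_s)\,ds .
$$
The left side tends to $\mu_t(u)$. Taking $g=(\cL u)^\pm$ above, we arrive at \eqref{id}. This proves (b), and also \eqref{sub}. By Theorem \ref{t2}(3) there is a representation whose paths stay at $\infty$ after time $\zeta$. Since $X_T\in D$ almost surely, we have $\zeta>T$ almost surely, which is (a).
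\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $V$ satisfy \eqref{lyap} and let $P\in\cM$. For a compact set $K\subset U$, the martingale \eqref{dyn} gives
$$
P(X_0\in K,\ \zeta\le T)\inf_{[0,T]\times(D\setminus U)}V\le\max_KV(0,\cdot)+\int(\cL V)^+\,d\mu .
$$
Letting first $U$ and then $K$ increase to $D$, we get $P(\zeta\le T)=0$.

Conversely, suppose that $\zeta>T$ almost surely under every $P\in\cM$. Let $(\rho,r)\in\mathcal R$ satisfy \eqref{kill} with $k=0$ for all $u\in C_0^\infty([0,T]\times D)$. We claim that $\mu_T(r)=1$. Take the measures $\sigma_t$ on $D$ from Lemma \ref{l-vers}. Then $\sigma_t\otimes\delta_1+(\mu_t-\sigma_t)\otimes\delta_0$ is a probability solution on $D\times\R$ for the operator $L$ acting in $x$. Let $(X',Z)$ be the path under one of its representations. The law of $X'$ belongs to $\cM$, so the path never reaches $\infty$. Hence $Z$ is continuous with values in $\{0,1\}$, and so it is constant. This gives $\mu_T(r)=\sigma_T(D)=\sigma_0(D)=1$.

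Now apply the minimax theorem to
$$
\Lambda(\rho,r;u)=\nu(u)+\int\rho\,\cL u\,d\mu-\mu_T(ru),\qquad u\in1+C_0^\infty([0,T]\times D).
$$
The infimum over $u$ equals $1-\mu_T(r)=0$ for the pairs just considered, and $-\infty$ for all other pairs. Therefore the infimum over $u$ of
$$
\max_{\mathcal R}\Lambda=\nu(u)+\int(\cL u)^+\,d\mu+\mu_T(u^-)
$$
is at most $0$. Lemma \ref{l-trunc} with $k=0$ yields functions $v_n\in\cT\cap\cU$ such that $v_n\ge1/2$ outside a compact subset of $[0,T]\times D$ depending on $n$, and
$$
\eps_n=\nu(v_n)+\int(\cL v_n)^+\,d\mu\to0 .
$$
Identity \eqref{idT} for $v_n$ and for $(1-v_n)^2$ gives $\mu_t(v_n)\le\eps_n$ and $\int\Gamma(v_n)\,d\mu\le\eps_n$. Put $\psi_j=\chi_1+\dots+\chi_j$. For fixed $j$
$$
\bigl(\cL((1-\psi_j)v_n)\bigr)^+\le(\cL v_n)^++v_n|L\psi_j|+2\sqrt{\Gamma(\psi_j)\Gamma(v_n)}\to0
$$
in $L^1(\mu)$ as $n\to\infty$. Choose $n_j$ for which the integral of the left side is less than $2^{-j}$. The series $V=\sum_j(1-\psi_j)v_{n_j}$ is locally finite, and each of its terms is at least $1/2$ outside a compact set. So $V$ is smooth and satisfies \eqref{lyap}.
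\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We verify (c) by an energy estimate of the kind familiar from conservativeness criteria for Dirichlet forms (cf.\ \cite{FOT}). Let $\theta$ be a smooth nonincreasing function equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Put $\chi=\theta(|x|^2/R^2)$ and $\varphi=\chi^2$, and let $R\to\infty$ along a sequence realizing \eqref{ann}. Then $\int\Gamma(\chi)\,d\mu\to0$.

For $w\in\cU$ apply \eqref{id} to $\varphi w$ and integrate by parts in the term $w\langle\beta,\nabla\varphi\rangle$. This gives
\begin{equation}\label{en}
\mu_T(\varphi w)-\nu(\varphi w)=\int\bigl[\varphi\cL w+wg_R+\langle(2A-C)\nabla w,\nabla\varphi\rangle\bigr]\,d\mu,
\end{equation}
where
$$
g_R=(a^{ij}-c^{ij})\partial_{x_i}\partial_{x_j}\varphi+\langle b-\beta,\nabla\varphi\rangle .
$$
We have $\|C\|\le\kappa\|A\|$, $\|D^2\varphi\|\le{\rm const}\cdot R^{-2}$ and $\nabla\varphi=-q(x)x$ with $0\le q\le{\rm const}\cdot R^{-2}$. The derivatives of $\varphi$ vanish outside $\{R\le|x|\le2R\}$. So by \eqref{ann} one of the integrals $\int g_R^\pm\,d\mu$ tends to zero. Taking $w=1$ in \eqref{en}, we see that $\int g_R\,d\mu\to0$ as well. Hence $\int|g_R|\,d\mu\to0$. The last term in \eqref{en} is bounded in absolute value by $2(2+\kappa)\chi\sqrt{\Gamma(\chi)\Gamma(w)}$.

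Let $u\in\cU$ with $(\cL u)^+\in L^1(\mu)$, and put $E_R=\int\chi^2\Gamma(u)\,d\mu$. For $w=(1-u)^2$ we have $\cL w\ge2\Gamma(u)-2(\cL u)^+$ and $\Gamma(w)\le4\Gamma(u)$. So \eqref{en} gives
$$
2E_R\le1+2\int(\cL u)^+\,d\mu+o(1)\bigl(1+\sqrt{E_R}\bigr),
$$
and the numbers $E_R$ are bounded. Now \eqref{en} with $w=u$ yields
$$
\mu_T(\varphi u)-\nu(\varphi u)\le\int(\cL u)^+\,d\mu+o(1),
$$
which in the limit is (c).
\end{proof}

We conclude with the examples announced in the introduction. In all of them $A=0$ and $\mu_t=\nu$ for all $t$.

\begin{example}\label{ex1}
Let $d=1$, $b=\alpha(1+x^2)$ with $\alpha>0$, and $\nu=\pi^{-1}(1+x^2)^{-1}dx$. This is a stationary solution. For $u=-\arctan x$ we have $\cL u=-\alpha$, so (b) fails, and with it the superposition principle. For $C=0$ and either sign, the expression under the lower limit in \eqref{ann} equals $3\alpha T/(2\pi)$, which can be arbitrarily small. A representation in the sense of Theorem \ref{t2} is $X_t=\tan(\vartheta+\alpha t)$ with $\vartheta$ uniformly distributed on $(0,\pi)$.
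\end{example}

The other two examples are built on a graph in $\R^2$ whose edges are unit segments of the integer lattice. An edge $e$ is directed from $e_-$ to $e_+$ and carries a flux $\phi_e>0$ and a passage time $t_e>0$. We require that $\sum_e\phi_et_e=1$ and that at each vertex the incoming and outgoing fluxes be equal. Let $\nu$ be $\phi_et_e$ times the length measure on each edge $e$. Let $b=(e_+-e_-)/t_e$ inside $e$, and $b=0$ elsewhere. Then $b$ is locally bounded and
\begin{equation}\label{edge}
\int_e\langle b,\nabla f\rangle\,d\nu=\phi_e\bigl(f(e_+)-f(e_-)\bigr),
\end{equation}
so $\nu$ is a stationary probability solution.

\begin{example}\label{ex2}
Take the boundaries of the squares $[n,n+1]^2$, $n\ge0$, oriented counterclockwise. On the four sides of the $n$th square let $\phi_e=1$ and $t_e=2^{-n-3}$. Letting each particle go round its own square, we see that the superposition principle holds.

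There is also a closed route of period $1$ that goes from the origin to $\infty$ along the lower and right sides and returns along the upper and left sides. Motion along this route with a uniformly distributed initial phase is another representation, and for it $P(\zeta\le T)=T\wedge1$. By Theorem \ref{t3}, no function $V$ satisfies \eqref{lyap}.
\end{example}

\begin{example}\label{ex3}
Let $p_n=(n,0)$ and $q_n=(n,1)$ for $n\ge1$. Take the edges $p_{n+1}\to p_n$ and $q_n\to q_{n+1}$ with flux $n$, and the edge $r_n\colon p_n\to q_n$ with flux $1$. Give these three edges the passage time $2^{-n}/5$. For $u=-\arctan x_2$ we have $\cL u\le0$ and $\int\cL u\,d\mu=-\infty$. So (b) fails, and with it the superposition principle.

Nevertheless, \eqref{id} holds for every bounded smooth $u$ with $\cL u\in L^1(\mu)$. Indeed, fix $t$, let $\bar u=\int_0^tu(s,\cdot)\,ds$, and put
$$
\Delta_e=\int_0^t\int_e\cL u\,d\nu\,ds-\int_e\bigl(u(t,\cdot)-u(0,\cdot)\bigr)\,d\nu .
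$$
Then $\sum_e|\Delta_e|<\infty$, and we have to show that $\sum_e\Delta_e=0$. By \eqref{edge} we have $\Delta_e=\phi_e(\bar u(e_+)-\bar u(e_-))$. Hence the sum of $\Delta_e$ over the edges contained in $\{x_1\le N\}$ equals
$$
N\bigl(\bar u(q_N)-\bar u(p_N)\bigr)=N\Delta_{r_N}.
$$
So $N\Delta_{r_N}\to\sum_e\Delta_e$. Since $\sum_N|\Delta_{r_N}|<\infty$, this limit is zero.
\end{example}

\begin{remark}
Theorem \ref{t3} with $V=\log\log(e+|x|^2)$ shows that on $\R^d$ the bound
$$
{\rm trace}\,A(t,x)+\langle b(t,x),x\rangle\le{\rm const}\cdot(e+|x|^2)\log(e+|x|^2)
$$
implies the superposition principle for every probability solution. Thus the moment condition on $\nu$ and the separate bound on $A$ in \cite[Corollary 1.2]{BRS} are not needed.
\end{remark}

\begin{remark}
As in \cite[Remark 3.4]{BRS}, a solution to a nonlinear equation with coefficients $A(t,x,\mu)$ and $b(t,x,\mu)$ solves the linear equation obtained by freezing $\mu$. Therefore Theorem \ref{t1} also characterizes those probability solutions to nonlinear equations that are generated by solutions to the McKean--Vlasov martingale problem.
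\end{remark}

\end{document}
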